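\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T_N}
\newcommand{\En}{\mathcal E}
\newcommand{\Dir}{\mathcal D}
\DeclareMathOperator{\CAP}{Cap}
\DeclareMathOperator{\capa}{cap}

\title[Large deviations for late points]{Large deviations and condensation for the late points of random walk on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the logarithmic asymptotics, with the exact constant, of the upper tail of the number of sites left unvisited by simple random walk on $(\Z/N\Z)^d$, $d\ge3$. The result holds at all times $T$ with $N^d\ll T=O(N^d\log N)$, and for every diverging excess that is $o(N^d)$ and at least of the order of the mean $\rho$. The rate combines a Poisson relative entropy with the capacity of a ball. Deviations proportional to the mean are Poissonian if $\rho\ll(\log N)^{d/2}$. If $\rho\gg(\log N)^{d/2}$, the whole excess condenses into one ball, and in between there is a first-order transition. The tail asymptotics also hold for random interlacements.
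\end{abstract}

\maketitle

\section{Introduction}

This paper determines how unlikely it is that a random walk on a torus leaves too many sites unvisited, and what the unvisited set looks like when it does. Let $(X_n)_{n\ge0}$ be simple random walk on $\T=(\Z/N\Z)^d$, $d\ge3$, started from the uniform distribution. The set of \emph{late points} at time $T$ is
$$
L=\T\setminus\{X_0,\dots,X_T\}.
$$
Let $g$ be the Green function of simple random walk on $\Z^d$, let $g_0=g(0)$, and put
\begin{equation}\label{e:param}
u=T/N^d,\qquad a=u/g_0,\qquad \rho=N^de^{-a}.
\end{equation}
The torus is covered at a time close to $t_{\rm cov}=g_0N^d\log N^d$ (see \cite{aldous,belius}), and $\E|L|\sim\rho$ at the times considered here. The \emph{upper tail problem} for the late points is to find the asymptotics of $\log\P(|L|\ge\rho+t)$.

An excess of late points can arise in two ways. First, the walk can miss $r$ additional sites scattered over the torus. If late points were independent, this would have logarithmic cost $\rho h(r/\rho)$, where $h(y)=(1+y)\log(1+y)-y$ is the Poisson relative entropy. Second, the walk can avoid an entire ball of volume $v$. This costs $u$ times the capacity of the ball, that is, $c_d\,u\,v^{1-2/d}$ for an explicit constant $c_d$. Our main result, Theorem \ref{t:tail}, says that no other strategy is cheaper:
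\begin{equation}\label{e:intro}
-\log\P(|L|\ge\rho+t)\sim\min_{r+v=t}\big\{\rho h(r/\rho)+c_d\,u\,v^{1-2/d}\big\}.
\end{equation}
Theorem \ref{t:shape} shows that the conditioned set $L$ has the structure suggested by the minimizers.

For $t$ proportional to $\rho$, formula \eqref{e:intro} has three regimes. In the \emph{Poisson regime} $\rho\ll(\log N)^{d/2}$, the tail is that of a Poisson variable. In the \emph{condensation regime} $\rho\gg(\log N)^{d/2}$, almost all of the excess forms a single ball. In the \emph{critical regime} $\rho\asymp(\log N)^{d/2}$, the two mechanisms coexist. The critical regime corresponds to
$$
T=t_{\rm cov}-\tfrac d2\,g_0N^d\log\log N+O(N^d).
$$

The typical behavior of $L$ is well understood. Belius \cite{belius} proved that the last points to be visited converge to a Poisson process. Miller and Sousi \cite{millersousi} showed that at time $\alpha t_{\rm cov}$, with $\alpha<1$ close enough to $1$, the set $L$ is close in total variation to a Bernoulli field. Pr\'evost, Rodriguez and Sousi \cite{prs} located the threshold in $\alpha$ for a Bernoulli description. By \eqref{e:intro}, this description predicts the wrong speed for the upper tail at every $\alpha\in(0,1)$. The true speed is $N^{(d-2)(1-\alpha)}\log N$ and not $N^{d(1-\alpha)}$.

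Much less is known about atypical behavior. The closest work is that of Goodman and den Hollander \cite{gdh}. They proved large deviation principles for the capacity and the volume of the largest region missed by a Wiener sausage on the continuum torus, and the cost of a hole and the optimality of balls appear there. Their results concern a single component on the scale of the typical largest one, and do not control the total uncovered volume. Deviations of the range at bounded local density were studied in \cite{bbh,as21}, and deviations for interlacements at a fixed level in \cite{sznitmanbulk}. In the opposite tail, Li, Shi and Xu \cite{lsx} estimated the probability that $L$ is empty at time $\alpha t_{\rm cov}$. To our knowledge, even the order of magnitude of the left side of \eqref{e:intro} was not known at such times. For counts in random graphs, localization in the upper tail and its competition with Poisson behavior were analyzed in \cite{ch,hms}.

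Section \ref{s:main} states the main theorems, and Section \ref{s:regimes} applies them to the three regimes. All proofs are given in Section \ref{s:proofs}. For the upper bound we split $L$ into a scattered part and a crowded part, draw a small random sample from each, and count the samples that are left unvisited. The sample from the crowded part is drawn from an equilibrium measure with a bounded density. It then retains almost all of the capacity, while its entropy is negligible. The use of high moments for upper tails goes back to \cite{jor,hms}. Random extraction of subsets with large capacity was used by Asselah and Schapira \cite{as23}, with a loss of constant factors that we must avoid. The shape of the condensate comes from the stability theorem of \cite{fmp}.

Three cases lie outside our results. We do not treat moderate deviations $t=o(\rho)$, or the lower tail. We also exclude bounded $u$, where \cite{bbh} suggests that partially visited regions are cheaper than empty ones.

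\section{Model and main results}\label{s:main}

Fix $d\ge3$. The time $T$, the excess $t$ and the quantities in \eqref{e:param} depend on $N$, and all limits are taken as $N\to\infty$. We assume throughout that
\begin{equation}\label{e:ass}
u\to\infty,\quad u=O(\log N),\qquad t\to\infty,\quad t=o(N^d),\quad \rho=O(t).
\end{equation}
The mean $\rho$ need not diverge, so times beyond $t_{\rm cov}$ are allowed. For $x\in\T$, we evaluate the Euclidean norm $|x|$ and the function $g(x)$ at the representative of $x$ in $[-N/2,N/2)^d$. A \emph{ball} in $\T$ or $\Z^d$ is a set $\{x:|x-x_0|\le R\}$ with $x_0$ a lattice point, or the empty set.

Let $\omega_d$ be the volume of the unit ball of $\R^d$, and set
$$
\gamma=1-\frac2d,\qquad c_d=\frac{d-2}{2}\,\omega_d^{2/d}.
$$
Let $h(y)=(1+y)\log(1+y)-y$ for $y\ge0$, and $h(y)=0$ for $y<0$. Define
$$
\psi(r,v)=\rho\,h(r/\rho)+c_d\,u\,v^\gamma,\qquad
\Psi(t)=\min_{0\le v\le t}\psi(t-v,v).
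$$

\begin{theorem}\label{t:tail}
Under \eqref{e:ass},
$$
\log\P\big(|L|\ge\rho+t\big)=-(1+o(1))\,\Psi(t).
$$
\end{theorem}

The next theorem describes the conditioned set. It consists of one almost unvisited ball, whose volume nearly minimizes the cost, and of points that do not accumulate anywhere else.

\begin{theorem}\label{t:shape}
Assume \eqref{e:ass} and let $\delta>0$. Conditionally on $\{|L|\ge\rho+t\}$, with probability tending to one, $|L|\le\rho+(1+\delta)t$ and there are $v\in[0,t]$ and a ball $B\subset\T$ such that
\begin{itemize}
\item[(i)] $\psi(t-v,v)\le(1+\delta)\Psi(t)$;
\item[(ii)] $\big||B|-v\big|\le\delta t$ and $|B\setminus L|\le\delta t$;
\item[(iii)] no ball of radius $t^{1/d}$ contains more than $\delta t$ points of $L\setminus B$.
\end{itemize}
\end{theorem}

Write $\capa(A)$ for the capacity of a finite set $A\subset\Z^d$. The vacant set $\mathcal V^u$ of random interlacements at level $u$ is characterized by $\P(A\subset\mathcal V^u)=e^{-u\capa(A)}$; see \cite{sznitman}.

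\begin{corollary}\label{c:ri}
Theorem \ref{t:tail} holds with $\mathcal V^u\cap[0,N)^d$ in place of $L$.
\end{corollary}

\section{The transition from Poisson behavior to condensation}\label{s:regimes}

We now take $t=z\rho$ with $z>0$ fixed and $\rho\to\infty$. Then \eqref{e:ass} holds as soon as $u\to\infty$. Consider the empirical measure
$$
\xi_N=\frac1\rho\sum_{x\in L}\delta_{x/N}
$$
on $\R^d/\Z^d$, and equip the finite measures on this space with the bounded Lipschitz metric.

\begin{corollary}\label{c:regimes}
Suppose that $u\to\infty$, $\rho\to\infty$ and $c_d\,u\,\rho^{-2/d}\to\kappa\in[0,\infty]$. Then
$$
-\log\P\big(|L|\ge(1+z)\rho\big)\sim
\begin{cases}
\rho\,h(z)&\text{if }\kappa=\infty,\\
\rho\,\min_{0\le w\le z}\{h(z-w)+\kappa w^\gamma\}&\text{if }0<\kappa<\infty,\\
c_d\,u\,(z\rho)^\gamma&\text{if }\kappa=0.
\end{cases}
$$
In these three cases, let $\mathcal W$ be $\{0\}$, the set of minimizers, and $\{z\}$, respectively. Conditionally on $\{|L|\ge(1+z)\rho\}$, the distance from $\xi_N$ to
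$$
\big\{(1+z-w)\,\mathrm{Leb}+w\,\delta_x:\ w\in\mathcal W,\ x\in\R^d/\Z^d\big\}
$$
tends to zero in probability.
\end{corollary}

Since $u=g_0\log(N^d/\rho)$, the three cases correspond to $\rho\ll(\log N)^{d/2}$, $\rho\asymp(\log N)^{d/2}$ and $\rho\gg(\log N)^{d/2}$.

\begin{remark}
For $0<\kappa<\infty$ the ball appears discontinuously as $z$ increases. A ball of mass $w\in(0,z]$ saves $h(z)-h(z-w)$ and costs $\kappa w^\gamma$. The saving is strictly increasing in $z$, it is at most $w\log(1+z)$, and it exceeds the cost when $w=z$ is large. Hence there is $z_c\in(0,\infty)$ such that $\mathcal W=\{0\}$ for $z<z_c$, while for $z>z_c$ every minimizer satisfies $w\ge(\kappa/\log(1+z))^{d/2}$. Since $h'(0)=0$, we always have $w<z$, so part of the excess remains scattered.
\end{remark}

\section{Proofs}\label{s:proofs}

Constants $c,C>0$ do not depend on $N$ and may change from line to line. We always take $N$ large. Write $\Psi=\Psi(t)$, $m=\lceil\rho+t\rceil=O(t)$ and $(n)_k=n(n-1)\cdots(n-k+1)$. For $s\ge1$ we have $sh(y)\le h(sy)\le s^2h(y)$. Therefore
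\begin{equation}\label{e:scale}
s^\gamma\psi(r,v)\le\psi(sr,sv)\le s^2\psi(r,v),\qquad
s^\gamma\Psi(t)\le\Psi(st)\le s^2\Psi(t).
\end{equation}
Because $\rho=O(t)$, we have $\rho h(\varepsilon t/\rho)\ge ct$ for each fixed $\varepsilon>0$. In particular,
\begin{equation}\label{e:order}
c\,t^\gamma\le\Psi\le c_d\,u\,t^\gamma .
\end{equation}

Put $b=3d^2$. By passing to subsequences, we may assume that one of the following holds for all $N$.

\smallskip
\noindent\emph{Small excess: $t\le a^b$.} Then $m\le Ca^b$ and $N^d=\rho e^a\le Ca^be^a$.

\smallskip
\noindent\emph{Large excess: $t>a^b$.} Then $\Psi=o(t)$ by \eqref{e:order}. A minimizer $v$ must therefore satisfy $t-v=o(t)$, and so $\Psi\sim c_d\,u\,t^\gamma$.

\smallskip
We use the following standard facts from \cite[Chapters 4 and 6]{ll}. On $\Z^d$, $g(x)\le C(1+|x|)^{2-d}$, the discrete gradient of $g$ is $O(|x|^{1-d})$, and $g(x)\le g_0-1$ for $x\ne0$. The number $1/\capa(A)$ is the minimum of $\sum_{x,y}g(x-y)\mu(x)\mu(y)$ over probability measures $\mu$ on $A$. Let $P$ be the transition operator, and let
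$$
\Dir(f)=\langle f,(I-P)f\rangle=\frac1{2d}\sum_{\text{edges }\{x,y\}}(f(x)-f(y))^2,
$$
where the inner product refers to counting measure. The probability $e_A(x)$ of hitting $A$ from $x$ satisfies $\Dir(e_A)=\capa(A)$ and $e_A(x)\le C\capa(A)\operatorname{dist}(x,A)^{2-d}$. A point has capacity $1/g_0$, and balls satisfy $\capa(B)\sim c_d|B|^\gamma$ as $|B|\to\infty$.

\subsection{Capacity and avoidance probabilities}

Let $G_N$ be the function on $\T$ with sum zero and $(I-P)G_N=\delta_0-N^{-d}$. We have
\begin{equation}\label{e:green}
|G_N(x)-g(x)|\le CN^{2-d}.
\end{equation}
To see this, take a smooth function $\chi$ that equals $1$ near the origin and is supported in $\{|x|\le1/4\}$. The function $f(x)=g(x)\chi(x/N)-G_N(x)$ has average $\bar f=O(N^{2-d})$, and $|(I-P)f|\le CN^{-d}$. Moreover, $f-\bar f=\int_0^\infty e^{-s(I-P)}(I-P)f\,ds$. The continuous-time walk has total variation mixing time $O(N^2)$ (see \cite{lp}), so this integral is $O(N^{2-d})$. This proves \eqref{e:green}.

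Define $K(x,y)=G_N(x-y)+C_0N^{2-d}$. We choose $C_0$ so large that $C_0N^2$ exceeds the inverse spectral gap of $P$, and that $K(x,y)\ge g(x'-y')$ for all representatives $x',y'\in\Z^d$ of $x,y$. The kernel $K$ is positive definite, and
\begin{equation}\label{e:K}
0<K(x,y)\le g(x-y)+CN^{2-d}\le C(1+|x-y|)^{2-d}.
\end{equation}
Let $\En(\mu)=\sum_{x,y}K(x,y)\mu(x)\mu(y)$. For $A\subset\T$, put
$$
\CAP(A)=\max_{\nu\ge0\text{ on }A}\{2\nu(A)-\En(\nu)\}
=\Big(\min_{\mu\text{ probability on }A}\En(\mu)\Big)^{-1},
$$
with $\CAP(\emptyset)=0$. This set function is monotone, and it is subadditive because $K>0$. By \eqref{e:K}, there is $c_1>0$ such that for $x\ne y$,
\begin{equation}\label{e:small}
a-CaN^{2-d}\le u\CAP(\{x\})\le a,\qquad u\CAP(\{x,y\})\ge(1+c_1)a.
\end{equation}
If the sets $A_i$ are at mutual distances greater than $\ell$, then adding their maximizing measures gives
\begin{equation}\label{e:add}
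\CAP\Big(\bigcup_iA_i\Big)\ge\sum_i\CAP(A_i)-C\ell^{2-d}\Big(\sum_i\CAP(A_i)\Big)^2.
\end{equation}
Finally, the empirical distribution $\hat\mu$ of $k$ independent samples from a probability measure $\mu$ satisfies
\begin{equation}\label{e:sample}
\E\,\En(\hat\mu)\le\En(\mu)+2g_0/k.
\end{equation}

The walk enters the proofs only through the next lemma.

\begin{lemma}\label{l:avoid}
$(i)$ For every $A\subset\T$, we have $\P(A\subset L)\le e^{-u\CAP(A)}$.

$(ii)$ Let $A\subset\T$ be the projection of a union of balls $B_i\subset\Z^d$, which may be single points. Let $\tau\in(0,1/2)$ and $\sigma=\tau^{-3}N^{-d}\sum_i|B_i|$. If $\sigma\le c$, then
$$
\P(A\subset L)\ge(1-C\sigma)\exp\Big\{-(1+C\tau+C\sigma)\,u\sum_i\capa(B_i)\Big\}.
$$
\end{lemma}

\begin{proof}
Let $P_A$ be the restriction of $P$ to $\T\setminus A$. Then $\P(A\subset L)=N^{-d}\langle1,(P_A)^T1\rangle$, where the superscript denotes the $T$th power.

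$(i)$ Let $f$ vanish on $A$ and have average $\bar f$, and let $\mu$ be a probability measure on $A$. Then $\bar f=-\langle(I-P)f,G_N*\mu\rangle$, so $\bar f^2\le\Dir(f)\langle\mu,G_N*\mu\rangle$ by the Cauchy--Schwarz inequality. The Poincar\'e inequality now gives
$$
\langle f,f\rangle\le N^d\bar f^2+C_0N^2\Dir(f)\le N^d\,\En(\mu)\,\Dir(f).
$$
Thus the largest eigenvalue of $P_A$ is at most $1-N^{-d}\CAP(A)$. Since $P_A$ is symmetric with nonnegative entries, this eigenvalue equals its norm, and $(i)$ follows.

$(ii)$ The function $f_i=(e_{B_i}-\tau)_+/(1-\tau)$ on $\Z^d$ satisfies $\Dir(f_i)\le(1-\tau)^{-2}\capa(B_i)$. Its support has at most $C|B_i|\tau^{-d/(d-2)}\le C|B_i|\tau^{-3}$ points. For $x\in\T$, let $f(x)$ be the maximum of $f_i(x')$ over all $i$ and all representatives $x'$ of $x$. Then $f=1$ on $A$ and $\Dir(f)\le\sum_i\Dir(f_i)$. Also $\Dir(f)\le C\sigma N^d$, and $F=1-f$ satisfies $\langle F,F\rangle\ge(1-C\sigma)N^d$. Let $n\in\{T,T+1\}$ be even. By Jensen's inequality for the spectral measure of $P_A$,
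$$
N^d\,\P(A\subset L)\ge\langle F,(P_A)^nF\rangle\ge\langle F,F\rangle\Big(1-\frac{\Dir(f)}{\langle F,F\rangle}\Big)^n .
$$
This implies the claim.
\end{proof}

Applied to a single point, with $\tau=N^{-1/2}$, the lemma gives $\E|L|\sim\rho$.

We next compare $\CAP$ with volume. For a bounded open set $U\subset\R^d$, let $\capa_{\R^d}(U)$ be the infimum of $(2d)^{-1}\int|\nabla f|^2$ over functions $f$ that vanish at infinity and are at least $1$ on $U$. The quantitative isocapacitary inequality of Fusco, Maggi and Pratelli \cite{fmp} states that
\begin{equation}\label{e:fmp}
\capa_{\R^d}(U)\ge c_d|U|^\gamma\big(1+c\,\mathcal A(U)^4\big).
\end{equation}
Here $\mathcal A(U)$ is the minimum of $|U\triangle B|/|U|$ over Euclidean balls $B$ of volume $|U|$.

\begin{lemma}\label{l:iso}
Let $D=D_N\subset\T$ have $v$ points, where $v\to\infty$ and $v=o(N^d)$. Then $\CAP(D)\ge(1-o(1))c_dv^\gamma$. If $\CAP(D)\sim c_dv^\gamma$, then there are balls $B$ with $|D\triangle B|=o(v)$.
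\end{lemma}

\begin{proof}
We may assume that $\CAP(D)=O(v^\gamma)$. Choose $\zeta\to0$ with $v=o((\zeta N)^d)$. By averaging over translations, we can identify $\T$ with a cube in $\Z^d$ so that all but $O(\zeta v)$ points of $D$ are farther than $\zeta N$ from its boundary. Let $D'\subset\Z^d$ be the set of these points. By \eqref{e:K}, $K(x,y)\le g(x-y)+C(\zeta N)^{2-d}$ on $D'$, with the difference now taken in $\Z^d$. Hence $1/\CAP(D)\le1/\capa(D')+o(v^{-\gamma})$, and so $\capa(D')\le(1+o(1))\CAP(D)$.

Let $f$ be the multilinear interpolation of $e_{D'}$. By convexity, $(2d)^{-1}\int|\nabla f|^2\le\capa(D')$. Choose $\tau\to0$ with $\tau^{-2}v^\gamma=o(v)$. If $x\in D'$ and $f<1-\tau$ somewhere on $x+[0,1]^d$, then $e_{D'}$ changes by at least $\tau/d$ along an edge of this cube. This happens for at most $C\tau^{-2}\capa(D')=o(v)$ points $x$. Let $U$ be the union of the open unit cubes at the other points of $D'$. Then $|U|\sim v$, and
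$$
\capa_{\R^d}(U)\le(1-\tau)^{-2}\capa(D')\le(1+o(1))\CAP(D).
$$
Both assertions follow from \eqref{e:fmp}.
\end{proof}

The equilibrium measure of a set may be carried by a very small part of it. The next lemma provides a substitute with bounded density.

\begin{lemma}\label{l:flat}
Let $D_0\subset\T$ be nonempty and let $\eta\in(0,1)$. There are a set $D\subset D_0$ and a probability measure $\mu$ on $D_0$ such that
$$
|D_0\setminus D|\le\eta|D_0|,\qquad\max_x\mu(x)\le\frac1{\eta|D_0|},\qquad\En(\mu)\le\frac1{\CAP(D)}.
$$
\end{lemma}

\begin{proof}
Let $\mu$ minimize $\En$ among probability measures on $D_0$ that satisfy the second inequality. Let $D$ be the set of $x\in D_0$ with $\mu(x)<1/(\eta|D_0|)$. The first inequality holds because $\mu$ has total mass one. Mass can be moved from any $y$ in the support of $\mu$ to any $x\in D$, so minimality gives $K\mu(x)\ge K\mu(y)$. Averaging over $y$, we get $K\mu\ge\En(\mu)$ on $D$. For every probability measure $\nu$ on $D$ it follows that $\En(\mu)\le\langle\nu,K\mu\rangle\le\sqrt{\En(\nu)\En(\mu)}$. This proves the third inequality.
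\end{proof}

In the case of small excess we will use the range $\ell_0=a^{3b+2}$. Every fixed power of $a$ is $N^{o(1)}$, and $um^2/\ell_0=o(1/m)$. Lemma \ref{l:avoid}$(i)$ and \eqref{e:add} then give
\begin{equation}\label{e:factor}
\P\Big(\bigcup_iA_i\subset L\Big)\le\big(1+o(1/m)\big)\prod_ie^{-u\CAP(A_i)},
\end{equation}
uniformly over sets $A_i$ at mutual distances greater than $\ell_0$ that have $O(m)$ points in total. By \eqref{e:K}, we may replace $u\CAP(A_i)$ in \eqref{e:factor} by $a$ when $A_i$ is a point, and by $u\capa(A_i)$ when $A_i$ is a ball.

\subsection{Proof of the upper bound in Theorem \ref{t:tail}}

Fix an integer $J\ge1$. Divide $[0,1)^d$ into $J^d$ equal cubes, and let $Q_j$ be the set of $x\in\T$ for which $x/N$ lies in the $j$th cube. Put $\rho_j=|Q_j|e^{-a}$. For $S\subset\T$, define
$$
H(S)=\sum_j\rho_j\,h\Big(\frac{|S\cap Q_j|}{\rho_j}-1\Big).
$$
By Jensen's inequality, $H(S)\ge\rho h(|S|/\rho-1)$. The choice $J=1$ suffices for everything except Corollary \ref{c:regimes}.

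For $\lambda,\varepsilon>0$, let $\mathcal G(\lambda,\varepsilon)$ be the event that $L$ contains disjoint sets $S$ and $D$ such that
\begin{itemize}
\item[(G1)] $\rho+(1-\varepsilon)t\le|S|+|D|\le m$;
\item[(G2)] no ball of radius $t^{1/d}$ contains more than $\varepsilon t$ points of $S$;
\item[(G3)] $H(S)+u\CAP(D)\le\lambda\Psi$.
\end{itemize}

\begin{proposition}\label{p:key}
For all $\lambda,\varepsilon>0$,
$$
\limsup_{N\to\infty}\frac1\Psi\log\P\big(|L|\ge\rho+t,\ \mathcal G(\lambda,\varepsilon)^c\big)\le-\lambda .
$$
\end{proposition}

We treat large and small excess separately. In both proofs, $L_0$ denotes the first $m$ points of $L$ in some fixed order. The parameter $\eta\in(0,1)$ is small in terms of $\varepsilon$ and $J$, and it is sent to zero at the end.

\begin{proof}[Proof of Proposition \ref{p:key} (large excess)]
Let $\ell=a^3t^{1/d}$. Call $x\in L_0$ \emph{crowded} if at least $a^{-2d}t$ points of $L_0$ lie within distance $\ell$ of $x$. Let $D_0$ be the set of crowded points, and let $S_0=L_0\setminus D_0$. The set $S_0$ satisfies (G2).

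\emph{Step 1: the scattered part.} By \eqref{e:K}, the sum of $K(x,y)$ over any $n$ points $y$ is at most $Cn^{2/d}$. Hence, for $x\in S_0$,
\begin{equation}\label{e:pot}
\sum_{y\in L_0}K(x,y)\le C(a^{-2d}t)^{2/d}+Cm\ell^{2-d}\le Ca^{-3}t^{2/d}.
\end{equation}
Let $k=\lceil M\Psi\rceil=O(at^\gamma)$, where $M$ is a large constant. Call $(x_1,\dots,x_k)\in\T^k$ \emph{dilute} if
$$
\sum_{i\ne i'}K(x_i,x_{i'})\le ka^{-3/2}.
$$
The empirical distribution of a dilute tuple has energy at most $(g_0+o(1/a))/k$. By Lemma \ref{l:avoid}$(i)$, all of its entries lie in $L$ with probability at most $e^{-ak+o(k)}$. The expected number of dilute tuples in $(L\cap Q_j)^k$ is therefore at most $\rho_j^ke^{o(k)}$.

Suppose that $|S_0\cap Q_j|\ge\rho_j+\eta t$. For a uniformly chosen tuple in $(S_0\cap Q_j)^k$, the mean of $\sum_{i\ne i'}K(x_i,x_{i'})$ is $O(k^2a^{-3}t^{-\gamma})=O(ka^{-2})$, by \eqref{e:pot}. So at least half of these tuples are dilute. Markov's inequality yields
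$$
\P\big(|L|\ge m,\ |S_0\cap Q_j|\ge\rho_j+\eta t\big)\le2e^{o(k)}\Big(\frac{\rho_j}{\rho_j+\eta t}\Big)^k\le e^{-ck},
$$
where $c$ does not depend on $M$. Choose $M$ with $cM\ge\lambda$. Outside an event of probability $J^de^{-\lambda\Psi}$, we can delete at most $J^d(\eta t+1)$ points from $S_0$ and obtain a set $S$ with $H(S)=0$.

\emph{Step 2: the crowded part.} If $|D_0|<\eta t$, take $D=\emptyset$. Otherwise, take $D$ and $\mu$ from Lemma \ref{l:flat}. In either case (G1) holds. It remains to bound the probability that $u\CAP(D)>\lambda\Psi$, so suppose that this event occurs.

Choose a maximal subset of $D_0$ with mutual distances greater than $2\ell$. The balls of radius $\ell$ around its points are disjoint, so it has at most $n_0=\lceil a^{2d}m/t\rceil$ points. Thus $D_0$ lies in a union $R$ of $n_0$ balls of radius $2\ell$. There are at most $N^{dn_0}$ such unions, and each has $|R|\le Ca^{5d}t$.

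Draw $k'=\lceil2g_0\lambda\Psi/(\eta u)\rceil=O(t^\gamma)$ independent samples from $\mu$. By \eqref{e:sample}, their empirical distribution has mean energy at most $(1+\eta)u/(\lambda\Psi)$. By Markov's inequality, with probability at least $\eta/2$ the set $W$ of sampled points satisfies
\begin{equation}\label{e:witness}
u\CAP(W)\ge(1+\eta)^{-2}\lambda\Psi.
\end{equation}
Since $\mu\le1/(\eta^2t)$, at least $(\eta/2)(\eta^2t)^{k'}$ tuples in $(L\cap R)^{k'}$ satisfy \eqref{e:witness}. For a fixed $R$, Lemma \ref{l:avoid}$(i)$ bounds the expected number of such tuples. Summing over $R$, we find that the event has probability at most
$$
N^{dn_0}\,\frac2\eta\Big(\frac{Ca^{5d}}{\eta^2}\Big)^{k'}\exp\big\{-(1+\eta)^{-2}\lambda\Psi\big\}.
$$
We have $\log N^d\le a+\log(Ct)$, so the logarithm of the prefactor is $O(a^{2d}(a+\log t)+t^\gamma\log a)$. This is $o(at^\gamma)=o(\Psi)$, because $a^{2d}\le t^{2/9}$ and $\gamma\ge1/3$. Letting $\eta\to0$ finishes the proof.
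\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key} (small excess)]
Join two points of $L_0$ if their distance is at most $\ell_0$, and call the connected components \emph{clusters}. Let $S$ be the union of the clusters with one point. Call any other cluster \emph{heavy} if its capacity $\CAP$ is at least $8/\eta$, and \emph{light} otherwise. Let $D$ be the union of the heavy clusters. Then (G2) holds.

\emph{Step 1: light clusters.} By Lemma \ref{l:iso}, light clusters have at most $M$ points, for some constant $M=M(\eta)$. If they contain more than $\eta t$ points in total, then $L$ contains $k=\lceil\eta t/M\rceil$ pairs, each of diameter at most $\ell_0$, at mutual distances greater than $\ell_0$. By \eqref{e:small} and \eqref{e:factor}, this has probability at most
$$
2\big(CN^d\ell_0^d\,e^{-(1+c_1)a}\big)^k\le e^{-cat}.
$$
This is negligible, since $\Psi=o(at)$. Outside this event, (G1) holds.

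\emph{Step 2: heavy clusters.} For a heavy cluster $A$, draw $\lceil2g_0\CAP(A)/\eta\rceil$ samples from the probability measure of minimal energy on $A$. By \eqref{e:sample}, some outcome is a set $W\subset A$ with $\CAP(W)\ge\CAP(A)/(1+\eta)$. This set belongs to the family $\mathcal F$ of nonempty sets satisfying
$$
\operatorname{diam}W\le m\ell_0,\qquad u\CAP(W)\ge\max\{4a/\eta,\ \eta a|W|/6\}.
$$
We bound the maximum from below by the average, and use $N^d\le e^{2a}$. This gives
\begin{equation}\label{e:sumW}
\sum_{W\in\mathcal F}e^{-\eta u\CAP(W)}\le N^de^{-2a}\sum_{n\ge1}(Cm\ell_0)^{dn}e^{-\eta^2an/12}\le\frac12 .
\end{equation}

\emph{Step 3: the joint estimate.} Fix the numbers $n_j=|S\cap Q_j|$. They determine $H=H(S)$, and by \eqref{e:order} they have at most $(m+1)^{J^d}=e^{o(\Psi)}$ possible values. Put $k_j=(n_j-\lfloor\rho_j\rfloor)_+$. Comparing a sum with an integral, we obtain
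\begin{equation}\label{e:falling}
\prod_j\frac{(n_j)_{k_j}}{\rho_j^{k_j}}\ge e^{H}.
\end{equation}
A \emph{configuration} consists of an ordered $k_j$-tuple in $Q_j$ for each $j$, and of a finite, possibly empty, sequence $W_1,W_2,\ldots$ in $\mathcal F$. We require that all these points and sets be at mutual distances greater than $\ell_0$, that they have at most $m$ points in total, and that
$$
(1+\eta)\,u\sum_i\CAP(W_i)\ge\lambda\Psi-H .
$$
If (G3) fails, then $L$ contains at least $\prod_j(n_j)_{k_j}$ configurations, by Step 2 and the subadditivity of $\CAP$. Let $\theta=(1-\eta)/(1+\eta)$. By \eqref{e:factor} and \eqref{e:sumW}, the expected number of configurations contained in $L$ is at most
$$
2\prod_j\rho_j^{k_j}\cdot e^{-\theta(\lambda\Psi-H)}\sum_{n\ge0}2^{-n}.
$$
By Markov's inequality and \eqref{e:falling}, the probability that (G3) fails with the given $n_j$ is at most $4e^{-H-\theta(\lambda\Psi-H)}\le4e^{-\theta\lambda\Psi}$. We sum over the $n_j$ and let $\eta\to0$.
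\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:tail}]
Let $\varepsilon\in(0,1/2)$ and $\lambda<(1-2\varepsilon)^2$, and suppose that $\mathcal G(\lambda,\varepsilon)$ occurs. Put $r=(|S|-\rho)_+$. Put $v=|D|$ if $|D|\ge\varepsilon t$, and $v=0$ otherwise. Then $r+v\ge(1-2\varepsilon)t$. By \eqref{e:scale}, Lemma \ref{l:iso} and (G3),
$$
(1-2\varepsilon)^2\Psi\le\psi(r,v)\le H(S)+(1+o(1))\,u\CAP(D)\le(1+o(1))\lambda\Psi .
$$
This is impossible for large $N$. So $\mathcal G(\lambda,\varepsilon)$ is empty, and Proposition \ref{p:key} gives $\P(|L|\ge\rho+t)\le e^{-(\lambda-o(1))\Psi}$. Now let $\varepsilon\to0$ and $\lambda\to1$.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{t:tail}}

Fix $\varepsilon\in(0,1/2)$. It is sent to zero at the end of each proof.

\begin{proof}[Proof of the lower bound (small excess)]
Choose $r,v\ge0$ with $r+v=(1+2\varepsilon)t$ and $\psi(r,v)=\Psi((1+2\varepsilon)t)$. If $v\le\varepsilon t$, let $B=\emptyset$. Otherwise, let $B$ be a ball with $v\le|B|=(1+o(1))v$. Let $Y$ be the number of $x\in L$ that are farther than $2\ell_0$ from $B$ and from all other points of $L$. We claim that, uniformly for $k=O(m)$,
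\begin{equation}\label{e:moments}
\E\big[(Y)_k;\,B\subset L\big]=\big(1+o(1/m)\big)\,\rho^k\,e^{-u\capa(B)}.
\end{equation}
The upper bound follows from \eqref{e:factor}. For the lower bound, consider tuples $(x_1,\dots,x_k)$ whose entries are farther than $3\ell_0$ from each other and from $B$. There are $(1-o(1/m))N^{dk}$ of them. By Lemma \ref{l:avoid}$(ii)$ with $\tau=N^{-1/2}$, such a tuple lies in $L$ together with $B$ with probability at least $(1-o(1/m))e^{-ak-u\capa(B)}$. By \eqref{e:small} and \eqref{e:factor}, the probability that in addition some other late point lies within $2\ell_0$ of an entry is at most
$$
Cm\ell_0^d\,e^{-c_1a}\,e^{-ak-u\capa(B)}=o(1/m)\,e^{-ak-u\capa(B)}.
$$
This proves \eqref{e:moments}.

Take $k=(\lfloor r\rfloor-1)_+$, and let $\mathbb Q$ be the probability measure with density proportional to $(Y)_k\mathbf 1\{B\subset L\}$. By \eqref{e:moments}, the first two factorial moments of $Y-k$ under $\mathbb Q$ are $(1+o(1/m))\rho$ and $(1+o(1/m))\rho^2$. Since $\rho\le m$, it follows that $\E_{\mathbb Q}(Y-k-\rho)^2=(1+o(1))\rho$. Hence the event
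$$
E=\big\{B\subset L,\ |Y-k-\rho|\le2\sqrt\rho\big\}
$$
has $\mathbb Q(E)\ge1/2$. On $E$ we have $|L|\ge Y+|B|\ge\rho+t$, because $\sqrt\rho=o(t)$. On $E$ we also have $(Y)_k\le\prod_{j=1}^k(\rho+j+2\sqrt\rho)$. Therefore
$$
\log\P(E)\ge-\log3-u\capa(B)-\sum_{j=1}^k\log\Big(1+\frac j\rho\Big)-\sum_{j=1}^k\frac{2\sqrt\rho}{\rho+j}.
$$
The first sum is at most $\rho h(r/\rho)$. The second is at most $2\min\{\sqrt k,k/\sqrt\rho\}$, which is $O(\sqrt\Psi)$ because $h(y)\ge\min\{y,y^2\}/3$ for $y\ge0$. By \eqref{e:scale},
$$
-\log\P(E)\le(1+o(1))\psi(r,v)\le(1+o(1))(1+2\varepsilon)^2\Psi. \qedhere
$$
\end{proof}

\begin{proof}[Proof of the lower bound (large excess)]
Let $B$ be a ball with $|B|\ge(1+\varepsilon)t$ and $|B|\sim(1+\varepsilon)t$. Then $u\capa(B)\sim(1+\varepsilon)^\gamma\Psi$. If $\rho=o(t)$, then $B\subset L$ implies $|L|\ge\rho+t$, and we conclude from Lemma \ref{l:avoid}$(ii)$ with $\tau=(t/N^d)^{1/4}$. Passing to subsequences, we may therefore assume that $\rho\asymp t$.

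Let $M$ be a large constant, and put $n=\lceil(M\Psi)^{1/d}\rceil$ and $w=\lfloor N/n\rfloor$. Both $n$ and $w$ diverge. Place a grid of $n^d$ disjoint cubes of side $w$ in $\T$, and discard the $o(n^d)$ cubes that meet $B$. Call the remaining cubes $R_1,\dots,R_k$, so that $k\sim M\Psi$. The number $q=w^de^{-a}$ satisfies $kq\sim\rho$ and $q\ge ct^{2/d}/a\ge ca^{6d-1}$. Consider
$$
Z=\prod_{i=1}^k|L\cap R_i| .
$$
Lemma \ref{l:avoid}$(ii)$ with $\tau=a^{-2}$ and $\sigma=O(a^6e^{-a})$ gives
$$
\E[Z;\,B\subset L]\ge q^k\,e^{-u\capa(B)-o(\Psi)}.
$$
If $B\subset L$ and $|L|<\rho+t$, then $|L\setminus B|<\rho-\varepsilon t$. By the inequality of arithmetic and geometric means, $Z\le q^ke^{-ck}$ in that case, where $c$ does not depend on $M$. Taking $cM\ge4$, we conclude that
\begin{equation}\label{e:first}
\E\big[Z;\,|L|\ge\rho+t\big]\ge q^k\,e^{-u\capa(B)-o(\Psi)}.
\end{equation}

We next show that, for every fixed integer $p\ge2$,
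\begin{equation}\label{e:pth}
\E Z^p\le q^{pk}e^{o(\Psi)}.
\end{equation}
Expand $Z^p$ as a sum over tuples of $pk$ points, with $p$ prescribed entries in each cube. Scan a tuple in order, and mark an entry if it lies within distance $a^2$ of an earlier one. Let $A$ be the set of unmarked entries. For $x\in A$, the cubes within distance $w$ of $x$ and the remaining cubes give the two terms in
$$
\sum_{y\in A\setminus\{x\}}K(x,y)\le Cp\,a^{-2}+Cp\,w^{-d}N^2 .
$$
Here $w^{-d}N^2=O(kN^{2-d})=O(ae^{-\gamma a})$, so the sum is $o(1/a)$. Using the uniform measure on $A$ and Lemma \ref{l:avoid}$(i)$, we get $\P(A\subset L)\le e^{-(a-o(1))|A|}$. Given the earlier entries, an entry has at most $w^d$ unmarked positions. Since $w\ge a^2$, it has at most $Cpa^{2d}$ marked positions. Summing over the entries from last to first, we obtain
$$
\E Z^p\le\big(qe^{o(1)}+Cpa^{2d}\big)^{pk}.
$$
This proves \eqref{e:pth}, because $a^{2d}=o(q)$.

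By H\"older's inequality, \eqref{e:first} and \eqref{e:pth},
$$
\P(|L|\ge\rho+t)^{1-1/p}\ge e^{-u\capa(B)-o(\Psi)}=e^{-((1+\varepsilon)^\gamma+o(1))\Psi}.
$$
Letting $p\to\infty$ and $\varepsilon\to0$ completes the proof of Theorem \ref{t:tail}.
\end{proof}

\subsection{Proofs of Theorem \ref{t:shape}, Corollary \ref{c:ri} and Corollary \ref{c:regimes}}

\begin{proof}[Proof of Theorem \ref{t:shape}]
Apply Theorem \ref{t:tail} to $t$ and to $(1+\varepsilon)t$, and use \eqref{e:scale} and Proposition \ref{p:key}. This shows that
$$
\{|L|\le\rho+(1+\varepsilon)t\}\cap\mathcal G(1+\varepsilon,\varepsilon)
$$
has conditional probability tending to one, for each fixed $\varepsilon>0$. The same is then true for some sequence $\varepsilon=\varepsilon_N\to0$. It suffices to prove the conclusion, for all large $N$, along any deterministic sequence of sets $L,S,D$ realizing these events. For such a sequence,
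$$
|L|=|S|+|D|+o(t)=\rho+t+o(t).
$$
After passing to a subsequence, $|D|/t$ converges. If the limit is zero, we replace $D$ by $\emptyset$. Put $r=(|S|-\rho)_+$, so that $r+|D|\ge(1-o(1))t$. By \eqref{e:scale}, Lemma \ref{l:iso} and (G3),
\begin{equation}\label{e:chain}
\begin{split}
(1-o(1))\Psi\le\psi(r,|D|)&\le H(S)+c_d\,u\,|D|^\gamma\\
&\le H(S)+(1+o(1))\,u\CAP(D)\le(1+o(1))\Psi .
\end{split}
\end{equation}
Thus $\psi(r,|D|)\sim\Psi$, and \eqref{e:scale} forces $r+|D|\sim t$. The number $v=t|D|/(r+|D|)$ therefore satisfies (i), and $v=|D|+o(t)$.

If $D=\emptyset$, take $B=\emptyset$. Otherwise $u|D|^\gamma\ge c\Psi$ by \eqref{e:order}, and \eqref{e:chain} gives $\CAP(D)\sim c_d|D|^\gamma$. Lemma \ref{l:iso} then provides a ball $B$ with $|B\triangle D|=o(t)$. This proves (ii). The set $L\setminus B$ differs from $S$ in $o(t)$ points, so (iii) follows from (G2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:ri}]
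Identify $[0,N)^d\cap\Z^d$ with $\T$. By the choice of $C_0$, we have $\CAP(A)\le\capa(A)$ for subsets of this cube. So Lemma \ref{l:avoid}$(i)$ holds for the vacant set. Since $\capa$ is subadditive, Lemma \ref{l:avoid}$(ii)$ holds for balls contained in the cube. The proof of Theorem \ref{t:tail} now applies, with the ball $B$ of the lower bound placed at the center of the cube.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:regimes}]
With $\kappa_N=c_d\,u\,\rho^{-2/d}$, we have
$$
\psi\big((z-w)\rho,w\rho\big)=\rho\big(h(z-w)+\kappa_Nw^\gamma\big).
$$
Any sequence of values $w\in[0,z]$ that minimizes this expression up to a factor $1+o(1)$ approaches $\mathcal W$. Together with Theorem \ref{t:tail}, this gives the tail asymptotics.

For the second assertion we continue the proof of Theorem \ref{t:shape}. Along a subsequence, $v/\rho\to w\in\mathcal W$, the center of $B$ divided by $N$ converges to some $x$ (arbitrary if $B=\emptyset$), and $|S\cap Q_j|/\rho_j-1\to y_j$ for each $j$. The ball has radius $o(N)$, so the contribution of $D$ to $\xi_N$ converges to $w\delta_x$. The average of the $y_j$ is $z-w\ge0$. By \eqref{e:chain},
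$$
H(S)-\rho h(r/\rho)=o(\Psi)=o(\rho).
$$
Hence the average of the $h(y_j)$ equals $h(z-w)$. The function $h$ is convex, and strictly convex on $[0,\infty)$. So the $y_j$ are all equal or all nonpositive, and in both cases $y_j=z-w$ for every $j$. The contribution of $S$ to $\xi_N$ thus gives mass $(1+z-w)J^{-d}+o(1)$ to each of the $J^d$ cubes. Since $J$ is arbitrary, the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{aldous} D.~Aldous. Threshold limits for cover times. \emph{J. Theoret. Probab.} 4 (1991), 197--211.

\bibitem{as21} A.~Asselah and B.~Schapira. The two regimes of moderate deviations for the range of a transient walk. \emph{Probab. Theory Related Fields} 180 (2021), 439--465.

\bibitem{as23} A.~Asselah and B.~Schapira. Extracting subsets maximizing capacity and folding of random walks. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).

\bibitem{belius} D.~Belius. Gumbel fluctuations for cover times in the discrete torus. \emph{Probab. Theory Related Fields} 157 (2013), 635--689.

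\bibitem{bbh} M.~van den Berg, E.~Bolthausen and F.~den Hollander. Moderate deviations for the volume of the Wiener sausage. \emph{Ann. of Math.} 153 (2001), 355--406.

\bibitem{ch} S.~Chatterjee and M.~Harel. Localization in random geometric graphs with too many edges. \emph{Ann. Probab.} 48 (2020), 574--621.

\bibitem{fmp} N.~Fusco, F.~Maggi and A.~Pratelli. Stability estimates for certain Faber--Krahn, isocapacitary and Cheeger inequalities. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} 8 (2009), 51--71.

\bibitem{gdh} J.~Goodman and F.~den Hollander. Extremal geometry of a Brownian porous medium. \emph{Probab. Theory Related Fields} 160 (2014), 127--174.

\bibitem{hms} M.~Harel, F.~Mousset and W.~Samotij. Upper tails via high moments and entropic stability. \emph{Duke Math. J.} 171 (2022), 2089--2192.

\bibitem{jor} S.~Janson, K.~Oleszkiewicz and A.~Ruci\'nski. Upper tails for subgraph counts in random graphs. \emph{Israel J. Math.} 142 (2004), 61--92.

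\bibitem{ll} G.~F.~Lawler and V.~Limic. \emph{Random Walk: A Modern Introduction}. Cambridge University Press, 2010.

\bibitem{lp} D.~A.~Levin and Y.~Peres. \emph{Markov Chains and Mixing Times}, 2nd ed. American Mathematical Society, 2017.

\bibitem{lsx} X.~Li, J.~Shi and Q.~Xu. Large deviations of cover time of tori in dimensions $d\ge3$. arXiv:2411.16398.

\bibitem{millersousi} J.~Miller and P.~Sousi. Uniformity of the late points of random walk on $\Z_n^d$ for $d\ge3$. \emph{Probab. Theory Related Fields} 167 (2017), 1001--1056.

\bibitem{prs} A.~Pr\'evost, P.-F.~Rodriguez and P.~Sousi. Phase transition for the late points of random walk. arXiv:2309.03192.

\bibitem{sznitman} A.-S.~Sznitman. Vacant set of random interlacements and percolation. \emph{Ann. of Math.} 171 (2010), 2039--2087.

\bibitem{sznitmanbulk} A.-S.~Sznitman. On bulk deviations for the local behavior of random interlacements. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 56 (2023).

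\end{thebibliography}

\end{document}
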